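\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf The exact rate of convergence of expected spectra\\ of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $p\times n$ matrix, $p\le n$, with independent real entries of mean zero and variance one. For all sufficiently large $p$ we determine, up to absolute constants, the Kolmogorov distance between the expected spectral distribution function of $\frac1nXX^T$ and the Marchenko--Pastur law. It has the order of an averaged truncated fourth moment of the entries. Nothing further is assumed about the entries or about $p/n$. In particular, the distance is at most $CM_4/p$ if the fourth moments are bounded by $M_4$, and it is never below $1/(8p)$.
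\end{abstract}

\section{Introduction}
Consider a $p\times n$ matrix $\mathbf X=(X_{jk})$, $p\le n$, whose entries are independent real random variables with
\begin{equation}\label{cond}
\E X_{jk}=0,\qquad \E X_{jk}^2=1.
\end{equation}
Their laws may differ and may depend on $p$ and $n$. Write $\lambda_1,\dots,\lambda_p$ for the eigenvalues of $\mathbf W=\frac1n\mathbf X\mathbf X^T$, and $F_p(x)=\frac1p\sum_jI\{\lambda_j\le x\}$. Put $y=p/n$, and let $F_y$ be the Marchenko--Pastur distribution function \cite{MP}, with density
$$
\frac1{2\pi xy}\sqrt{\big((1+\sqrt y)^2-x\big)\big(x-(1-\sqrt y)^2\big)},\qquad (1-\sqrt y)^2<x<(1+\sqrt y)^2 .
$$
The subject of this paper is the distance
$$
\Delta_p:=\sup_x|\E F_p(x)-F_y(x)|.
$$

If $y$ has a positive limit, then $\Delta_p\to0$ under a Lindeberg condition, see \cite[Chapter 3]{BS}. Let $M_r:=\max_{j,k}\E|X_{jk}|^r$. Under a fourth moment condition Bai \cite{Bai} obtained the rate $n^{-1/4}$ for $y$ away from $0$ and $1$, and $n^{-5/48}$ for $y$ near $1$. Bai, Miao and Yao \cite{BMY} improved the latter to $n^{-1/8}$. G\"otze and Tikhomirov \cite[Theorem 1.1]{GT07} proved
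\begin{equation}\label{old}
\Delta_p\le C(\theta)M_4^{1/2}n^{-1/2}\qquad\text{for }0<\theta<y\le1 .
\end{equation}
The strongest later result that we know of is due to the same authors \cite{GT14}. It gives $\Delta_p=O(n^{-1})$ if $M_8$ is bounded, or if $M_4$ is bounded and $|X_{jk}|\le Dn^{1/4}$. There $p/n=y_0+O(n^{-1})$ for a fixed $y_0\in(0,1]$, and the constant depends on $y_0$. For Wigner matrices the rate $n^{-1}$ is known under $4+\eps$ moments \cite{GT16,GT15}. Under four moments G\"otze, Naumov and Tikhomirov \cite{GNT} obtained $n^{-1}\log^{12}n$ for Wigner matrices, even for the random spectral distribution function.

The letters $C,c$ stand for positive absolute constants, and any dependence on parameters is indicated. Define
$$
\ell_j:=\frac1{np}\sum_{k=1}^n\E\min\big\{X_{jk}^4,\ \sqrt{np}\,X_{jk}^2\big\},\qquad
L_p:=\frac1p\sum_{j=1}^p\min\{1,\ell_j\}.
$$
We show that $L_p$ is the exact order of $\Delta_p$.

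\begin{thm}\label{upper}
Assume \eqref{cond}. For all $1\le p\le n$,
$$\Delta_p\le CL_p .$$
\end{thm}

\begin{thm}\label{lower}
There is an absolute constant $p_0$ such that, under \eqref{cond}, for all $p_0\le p\le n$,
$$\Delta_p\ge cL_p\qquad\text{and}\qquad \Delta_p\ge\frac1{8p}.$$
\end{thm}

\begin{cor}\label{mom}
For $2\le r\le4$ and $1\le p\le n$ we have $\Delta_p\le CM_r\,n(np)^{-r/4}$. In particular,
$$\Delta_p\le CM_4/p .$$
If all entries have one fixed law, then $\Delta_p=O(1/p)$ as $p\to\infty$ if and only if $\E X_{11}^4<\infty$.
\end{cor}

Thus the right side of \eqref{old} may be replaced by its square, and the rate $n^{-1/2}$ requires only three moments. The next corollary similarly squares the bound for sparse matrices in \cite[Theorem 1.3]{GT07}.

\begin{cor}\label{sparse}
Let $\eps_{jk}$ be independent Bernoulli variables with mean $q\in(0,1]$, independent of $\mathbf X$. The distance $\Delta_p^{(\eps)}$ for the matrix $(\eps_{jk}X_{jk}/\sqrt q)$ satisfies, for $p_0\le p\le n$,
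$$c\min\{1,(pq)^{-1}\}\le\Delta_p^{(\eps)}\le CM_4(pq)^{-1}.$$
\end{cor}

The case $p>n$ follows by transposition, since then $\Delta_p(\mathbf X)=\frac np\Delta_n(\mathbf X^T)$. Theorem \ref{lower} needs some restriction on $p$, because for $p=n=1$ the variable $X_{11}^2$ may have exactly the law $F_1$. We do not treat complex entries or the random distance $\sup_x|F_p(x)-F_y(x)|$.

The main new device is to give each row and each column its own spectral parameter, with imaginary part increased by the sum of the fourth moments in that line. Tail bounds of a fixed order for the resolvent then close on themselves, although the entries are truncated only at the level $\delta(np)^{1/4}$. Several other ingredients are borrowed. The symmetrization comes from \cite{GT07}. The multiplicative descent in $\im z$ and the stability estimate come from Cacciapuoti, Maltsev and Schlein \cite{CMS}; see also \cite{BK}. The observation that the leading error term is a derivative is used in \cite{GT16,GT14}. Lemma \ref{smooth} is a matrix form of Pleijel's inequality \cite{Pl}, which was applied to random matrices in \cite{ES}. The bound $1/(8p)$ reflects the edge atom of mass $1/4$ in the mean correction found by Bai and Silverstein \cite{BS04}.

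\section{An inequality for the distance between distributions via resolvents}
Put $\tau=\sqrt y$ and $N=\sqrt{np}$, so that $p=\tau N$ and $n=N/\tau$. We label the rows of $\mathbf X$ by $j\in I_1=\{1,\dots,p\}$ and its columns by $k,l\in I_2=\{p+1,\dots,p+n\}$. The indices $a,b,d$ run over $I_1\cup I_2$. Let $\mathbf H=(h_{ab})$ be the symmetric matrix with $h_{jk}=h_{kj}=X_{jk}/\sqrt N$ and zero diagonal blocks. Set
$$\varphi(x)=\min\{|x|,|x|^2\},\qquad \ell_{ab}=\E\varphi(h_{ab}^2),$$
so that $\ell_j=\sum_k\ell_{jk}$. There is a convex function between $\varphi/2$ and $\varphi$. Hence
\begin{equation}\label{jensen}
\E\varphi(\xi)\ge\tfrac12\varphi(\E\xi),\qquad\text{and in particular}\quad \ell_j\ge\frac1{2p}.
\end{equation}

Let $z=u+iv$, $v>0$, and let $\eta_a\ge0$ be non-random. Put $z_j=z/\tau$, $z_k=z$, and
$$
\mathbf R=\big(\mathbf H-\diag(z_a+i\eta_a)\big)^{-1},\qquad D_a=\im z_a+\eta_a,\qquad \mu=\frac1{Nv},
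$$
$$
m_1=\frac1p\sum_jR_{jj},\qquad m_2=\frac1N\sum_kR_{kk}.
$$
A superscript $(J)$ means that the rows and columns with indices in $J$ are deleted before inverting. The inverse is extended by zeros, and the factors $1/p$, $1/N$ are kept. The matrix $\mathbf R$ is symmetric, and
\begin{equation}\label{ward}
\sum_bD_b|R_{ab}|^2=\im R_{aa},\qquad |R_{aa}|\le 1/D_a,\qquad\|\mathbf R\|\le1/v .
\end{equation}
Consequently, for $\nu=1,2$,
\begin{equation}\label{ward2}
\frac1N\sum_b|R_{ab}|^2\le\mu\im R_{aa},\qquad \frac1{N^2}\sum_{a,b\in I_\nu}|R_{ab}|^2\le\mu\im m_\nu .
\end{equation}
Schur's complement formula gives
\begin{equation}\label{minor}
R_{bd}=R_{bd}^{(a)}+\frac{R_{ba}R_{ad}}{R_{aa}},\qquad R_{ab}=-R_{aa}\sum_dh_{ad}R^{(a)}_{db}\quad(b\ne a).
\end{equation}
Together with \eqref{ward} this yields
\begin{equation}\label{interl}
|m_\nu-m_\nu^{(a)}|\le\mu\,\frac{\im R_{aa}}{|R_{aa}|}\le\mu .
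\end{equation}

The non-random counterparts of $m_1$ and $m_2$ are
$$
s=\tau z\int\frac{dF_y(x)}{x-z^2},\qquad \hat s=s-\frac{1-y}{\tau z}.
$$
Here $s/\tau$ is the Stieltjes transform of $\widetilde F_y(x)=\frac12(1+\operatorname{sgn}x\,F_y(x^2))$. The Marchenko--Pastur equation reads
$$
1+\omega s+s^2=0,\qquad \omega=\omega(z):=\frac1\tau\Big(z-\frac{1-y}z\Big).
$$
It implies $-1/s=z/\tau+\hat s$ and $-1/(\tau\hat s)=z+\tau s$. It also shows that $s$ is the Stieltjes transform of the semicircle law at $\omega$, so $|s|\le\min\{1,\tau/v\}$. Put
$$
w=\omega+2s=s-\frac1s=\sqrt{\omega-2}\sqrt{\omega+2},\qquad\rho=|w|,\qquad \psi=\frac v{\tau|z|}.
$$
The positive numbers $\im s$, $\im\hat s$ and $v/\tau$ add up to $\im w\le\rho$, and
\begin{equation}\label{rho}
(\tau|z|\rho)^2=|z-1-\tau|\,|z-1+\tau|\,|z+1-\tau|\,|z+1+\tau| .
\end{equation}

Let $\Lambda_1=m_1-s$, $\Lambda_2=m_2-\hat s$ and $Q_a=\sum_{b,d}(h_{ab}h_{ad}-\E h_{ab}h_{ad})R^{(a)}_{bd}$. By Schur's formula,
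\begin{equation}\label{schur}
\frac1{R_{jj}}=\frac1s-i\eta_j-\Lambda_2^{(j)}-Q_j,\qquad
\frac1{R_{kk}}=\frac1{\tau\hat s}-i\eta_k-\tau\Lambda_1^{(k)}-Q_k .
\end{equation}
Relations \eqref{ward}--\eqref{interl} and \eqref{schur} hold for the minors as well. The two diagonal blocks of $\mathbf{HR}$ have equal traces, that is,
\begin{equation}\label{trace}
\sum_j\big(1+(z_j+i\eta_j)R_{jj}\big)=\sum_k\big(1+(z_k+i\eta_k)R_{kk}\big).
\end{equation}
Therefore
\begin{equation}\label{theta}
\Lambda_2=\Lambda_1+\vartheta,\qquad\vartheta:=\frac i{Nz}\Big(\sum_j\eta_jR_{jj}-\sum_k\eta_kR_{kk}\Big).
\end{equation}
The error in the equation for $m_1$ is
$$T=T(z):=1+\omega m_1+m_1^2=\Lambda_1(\Lambda_1+w).$$
By \eqref{schur} and \eqref{theta}, $T=\frac1p\sum_jT_j$ with
\begin{equation}\label{Tj}
T_j=1+(\omega+m_1)R_{jj}=-\big(i\eta_j+\vartheta+Q_j+m_2^{(j)}-m_2\big)R_{jj}.
\end{equation}
Using \eqref{minor} we obtain
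\begin{equation}\label{T}
T=U_1-\frac1p\sum_jQ_jR_{jj}-\frac1p\sum_j(i\eta_j+\vartheta)R_{jj},\qquad U_1:=\frac1{pN}\sum_{j,k}R_{jk}^2,
\end{equation}
where $|U_1|\le\mu\im m_1$. We shall work mostly in the region
$$\mathbb D=\{z:\ 0\le u\le1+\tau,\ v>0,\ |z|\ge1-\tau\}.$$

\begin{lem}\label{det}
For $z\in\mathbb D$ we have
$$|\tau\hat s|\le3,\qquad \psi\le2\max\{1,v/\tau\},\qquad|\omega|+\rho\le C(1+v/\tau),\qquad\rho^2\ge c\psi,$$
and
\begin{equation}\label{stab}
|T|\ge c|\Lambda_1|(\rho+|\Lambda_1|).
\end{equation}
\end{lem}
\begin{proof}
The first two bounds follow from $1-y\le2|z|$ and $\max\{\tau,|z|\}\ge1/2$. Next, $v/\tau\le\im\omega\le v/\tau+2\psi$ and $\re\omega(z)=\omega(|z|)u/|z|$. On $(0,\infty)$ the function $\omega$ increases, and $\omega(|z|)\ge-2$. Also $\omega(1+\tau)=2$, and $\omega'\le2/\tau$ on $[1,\infty)$. Hence $|\re\omega|\le2+2\im\omega$, and the third bound follows.

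We have $\rho^2=|\omega-2||\omega+2|\ge2\im\omega$, which gives $\rho^2\ge c\psi$ if $|z|\ge1/4$. Let $|z|<1/4$, so that $\tau>3/4$ and $\psi\le4/3$. If $|\omega|\le1$, then $\rho^2\ge3$. Otherwise $(1-y)/(\tau|z|)\ge2/3$, and so $\im\omega\ge\psi/2$.

Finally, $|\re\omega|\le2+2\im\omega$ implies $\arg w\in[c,\pi-c]$. Thus
$$|\Lambda_1+w|\ge\im(\omega+s)\ge\tfrac12\im w\ge c\rho .$$
Together with $|\Lambda_1|\le|\Lambda_1+w|+\rho$ this proves \eqref{stab}.
\end{proof}

Let $\mathbf S=\diag(\sqrt\tau\,\mathbf I_p,\mathbf I_n)$. The eigenvalues $\zeta_a$ of $\mathbf S(\mathbf H-i\diag(\eta_a))\mathbf S$ satisfy $\im\zeta_a\le0$. Put $G(x)=(n-p)I\{x\ge0\}+2p\widetilde F_y(x)$ and
$$
\Phi(z)=\sum_a\log(\zeta_a-z)-\int\log(x-z)\,dG(x),
$$
with all arguments in $(-\pi,0)$. The Stieltjes transform of $G$ is $N(s+\hat s)$. Conjugation by $\diag(\mathbf I_p,-\mathbf I_n)$ shows that the family $(\zeta_a)$ is invariant under $\zeta\mapsto-\bar\zeta$. Hence
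\begin{equation}\label{Phi}
\Phi'=-N(2\Lambda_1+\vartheta),\qquad\im\Phi(iv)=0,\qquad\lim_{v\to\infty}\Phi(u+iv)=0 .
\end{equation}

\begin{lem}\label{smooth}
For $u,v>0$,
$$
\big|\pi p\,(F_p(u^2)-F_y(u^2))+\im\Phi(z)\big|\le CNv(\rho+|\Lambda_1|+|\Lambda_2|)+C\sum_a\eta_a|R_{aa}| .
$$
\end{lem}
\begin{proof}
Let $\mathbf B=\mathbf H-\diag(\re z_a)$ and $\mathbf D=\diag(D_a)$. For a positive diagonal matrix $\mathbf K$, the sum of the arguments of the eigenvalues of $\mathbf K(\mathbf B-i\mathbf D)\mathbf K$ is continuous in $\mathbf K$ and constant modulo $2\pi$. It is therefore constant. Comparing $\mathbf K=\mathbf S$ with $\mathbf K=\mathbf D^{-1/2}$ we get
$$\sum_a\arg(\zeta_a-z)=\sum_a\arg(x_a-i),$$
where $x_a$ are the eigenvalues of $\mathbf D^{-1/2}\mathbf B\mathbf D^{-1/2}$. This matrix is congruent to $\mathbf{SHS}-u\mathbf I$, so exactly $n+pF_p(u^2)$ of the $x_a$ are non-positive. Moreover, $G(u)=n+pF_y(u^2)$ and
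$$\sum_a\frac1{x_a-i}=\Tr\mathbf{DR}=Nv(m_1+m_2)+\sum_a\eta_aR_{aa}.$$
For real $x$ we have the elementary inequality
$$\Big|\pi I\{x\le0\}+\arg(x-i)+\re\frac1{x-i}\Big|\le C\im\frac1{x-i}.$$
Sum it over the $x_a$. Then apply it to $(x-u)/v$, integrate against $dG(x)$, and subtract. The claim follows, since $\im(s+\hat s)\le\rho$.
\end{proof}

\section{The main lemma}
We begin with a truncation that preserves the first two moments exactly.

\begin{lem}\label{trunc}
Let $0<\delta\le1$, $N\ge4/\delta^2$, $\E h=0$, $\E h^2=1/N$ and $\ell=\E\varphi(h^2)$. On an extended probability space there is $h'$ with $|h'|\le\delta$, $\E h'=0$, $\E h'^2=1/N$, $\E h'^4\le33\ell$ and
$$\Pr\{h'\ne h\}+\E|h-h'|+\E|h-h'|^2\le C(\delta)\ell .$$
\end{lem}
\begin{proof}
Put $\kappa=\delta/2$ and $q=\kappa^{-2}\E h^2I\{|h|>\kappa\}$, so that $q\le\min\{1,\kappa^{-4}\ell\}$. If $q=0$, take $h'=h$. Otherwise let $\mathcal A$ be the union of $\{|h|>\kappa\}$ and an independent event of probability $q$. Then $q\le\Pr\mathcal A\le2q$ and $\E(h^2|\mathcal A)\le\kappa^2+1/N\le2\kappa^2$. Put $h'=h$ off $\mathcal A$. On $\mathcal A$ put $h'=\E(h|\mathcal A)\pm\operatorname{Var}(h|\mathcal A)^{1/2}$ with an independent symmetric sign. The first two moments are unchanged, $|h'|\le2\kappa$, and $\E h'^4\le\ell+2q\delta^4\le33\ell$. The last claim follows from $\E(|h-h'|^2|\mathcal A)\le4\kappa^2$.
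\end{proof}

We need an inequality of Fuk--Nagaev type. Let $\xi_k$ be finitely many martingale differences in a Hilbert space, and let $V=\sum_k\E(\|\xi_k\|^2|\mathcal F_{k-1})$. For $x,\sigma>0$ and an integer $r\ge1$,
\begin{equation}\label{FN}
\Pr\Big\{\Big\|\sum\xi_k\Big\|>2rx,\ \max\|\xi_k\|\le x,\ V\le\sigma^2\Big\}\le(\sigma/x)^{2r}.
\end{equation}
To see this, stop the martingale before its predictable variation exceeds $\sigma^2$. Consider the successive times at which it has moved by more than $x$ since the previous such time. On the event in \eqref{FN} there are at least $r$ of them. By Doob's inequality each further one occurs with conditional probability at most $\sigma^2/x^2$.

\begin{lem}\label{quad}
Let $h_k$ be independent, real and bounded, with $\E h_k=0$ and $\E h_k^2=1/N$. Let $(B_{kl})$ be a non-random complex symmetric matrix such that
$$\frac1N\sum_l|B_{kl}|^2\le\beta|B_{kk}|\ \text{ for all }k,\qquad\frac1{N^2}\sum_{k,l}|B_{kl}|^2+\sum_k|B_{kk}|^2\E h_k^4\le\beta .$$
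Put $Q=\sum_{k,l}(h_kh_l-\E h_kh_l)B_{kl}$. For $0<\eps<1$ there is $\kappa=\kappa(\eps)\in(0,1)$ such that
$$\Pr\{|Q|>\eps,\ \max_{k,l}|h_kh_lB_{kl}|\le\kappa\}\le C(\eps)\beta^7 .$$
\end{lem}
\begin{proof}
Take $r=14$, $x=\eps/(8r)$ and $\kappa=x/(2r)$. We may assume $\beta\le\kappa^2$. Let $\mathcal A$ be the event $\max_{k,l}|h_kh_lB_{kl}|\le\kappa$, and write
\begin{equation}\label{dec}
Q=\sum_k(h_k^2-N^{-1})B_{kk}+2\sum_kh_kS_k,\qquad S_k=\sum_{l<k}h_lB_{kl}.
\end{equation}
On $\mathcal A$ the terms of the first sum are at most $\kappa$ in modulus. By \eqref{FN}, the probability that $\mathcal A$ occurs and this sum exceeds $\eps/4$ in modulus is at most $C(\eps)\beta^r$.

For the second sum, we first apply \eqref{FN} conditionally on $h_k$:
$$\sum_k\Pr\{|h_kS_k|>x,\mathcal A\}\le\sum_k\E\big(\kappa^{-2}\beta h_k^2|B_{kk}|\big)^rI\{h_k^2|B_{kk}|\le\kappa\}\le C(\eps)\beta^r .$$
The predictable variation of $\sum h_kS_k$ is
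\begin{equation}\label{V}
V=\frac1N\sum_k|S_k|^2=\Big\|\sum_lh_l\mathbf b_l\Big\|^2,\qquad\mathbf b_l=N^{-1/2}\big(B_{kl}I\{k>l\}\big)_k .
\end{equation}
Here $\sum_l\E\|h_l\mathbf b_l\|^2\le\beta$, and $\|h_l\mathbf b_l\|\le\beta^{1/2}\le\beta^{1/4}$ on $\mathcal A$. So \eqref{FN} gives $\Pr\{V>4r^2\beta^{1/2},\mathcal A\}\le\beta^{r/2}$. One more use of \eqref{FN}, with $\sigma^2=4r^2\beta^{1/2}$, yields $\Pr\{|\sum h_kS_k|>\eps/4,\mathcal A\}\le C(\eps)\beta^{r/2}$.
\end{proof}

Let $A\ge1$ be the absolute constant of Lemma \ref{heavy}, whose proof does not use Sections 2--4. From here through Lemma \ref{integ} we assume
\begin{equation}\label{A}
|h_{ab}|\le\delta,\qquad\eta_a=\sum_b\ell_{ab}=\sum_b\E h_{ab}^4\le33A .
\end{equation}
Put
$$M=\sum_j\eta_j=\sum_k\eta_k,\qquad\bar\eta=M/p,\qquad\chi=\bar\eta+(M\mu)^2 .$$
Note that $\eta_j\ge1/p$ and $M\ge1$.

An argument $t\ge1$ will indicate that $z$ is replaced by $u+itv$ and every $\eta_a$ by $t\eta_a$. The symbols $\mu,\eta_a,D_a$ keep their values at $t=1$. Let $\Gamma_{ab}=\max\{|R_{aa}|,|R_{ab}|,|R_{bb}|\}$. From $\partial_t\mathbf R=i\mathbf{RDR}$ and \eqref{ward} we get $t|\partial_tR_{ab}|\le(\im R_{aa}\im R_{bb})^{1/2}$. Hence, for any real symmetric $\mathbf H$ and also for the minors,
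\begin{equation}\label{mono}
\Gamma_{ab}(t)\le x\,\Gamma_{ab}(xt),\qquad x\ge1 .
\end{equation}

\begin{lem}\label{main}
There are absolute constants $\delta\in(0,1/960]$ and $c_1\in(0,1)$ with the following property. Assume \eqref{A}, $z\in\mathbb D$ and $M\mu\le c_1$. Then for all $a,b$, all $t\ge1$ and $|J|\le1$,
\begin{gather}
\Pr\{|R^{(J)}_{ab}(t)|>30\}\le Ct^{-5},\qquad\E|R^{(J)}_{ab}|^4\le C,\label{m1}\\
\E|R_{aa}|^2I\{|R_{aa}|>30\}\le C(\eta_a+\chi).\label{m2}
\end{gather}
\end{lem}
\begin{proof}
Let $\alpha=1/30$. An absolute constant $\eps\le\alpha/4$ will be fixed in Step 2, and we take $c_1=\eps^2/240$. Introduce the events
$$\Omega^J(t)=\big\{|\Lambda^{(J)}_\nu(t')|\le\alpha(1+|J|/t')\text{ for all }t'\ge t,\ \nu=1,2\big\},\qquad\Omega(t)=\Omega^\emptyset(t).$$
They increase with $t$. Write $Ja=J\cup\{a\}$. By \eqref{interl}, $\Omega^J(t)\subset\Omega^{Ja}(t)$, and the latter event is independent of the $a$-th row of $\mathbf H$.

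\emph{Step 1: tails on $\Omega^J(t)$.} Define
$$\Pi=\sup\big\{t^5\Pr\{|R_{ab}^{(J)}(t)|>30,\ \Omega^J(t)\}:\ t\ge1,\ |J|\le t,\ a,b\notin J\big\}.$$
It is finite, because $\|\mathbf R^{(J)}(t)\|\le1/(tv)$. We show that $\Pi\le C(\eps)$.

Fix $t$, $|J|\le t$ and $a\notin J$, and put $\mathbf B=\mathbf R^{(Ja)}(t)$. As $|Ja|\le2t$, inequality \eqref{mono} gives
$$\Pr\{|B_{bd}|>x,\ \Omega^{Ja}(t)\}\le3\Pi\,(tx/30)^{-5},\qquad x\ge60 .$$
Let $x_0\ge60$ and $\widehat B_{bd}=|B_{bd}|I\{|B_{bd}|>x_0\}$. Integrating the tail we find
\begin{equation}\label{hat}
\E\widehat B_{bd}^{\,4}\,I\{\Omega^{Ja}(t)\}\le C\Pi\,t^{-5}/x_0 .
\end{equation}
We shall choose $\delta$ so that $\delta x_0\le\min\{\kappa(\eps),1/10\}$.

Suppose that $tD_a\le241$. On $\Omega^{Ja}(t)$ we have $|\Lambda_\nu^{(Ja)}(t)|\le3\alpha$, so $\im m_1^{(Ja)}(t)\le C$. If $a\in I_1$, then $tv/\tau\le241$, and Lemma \ref{det} gives $\im m_2^{(Ja)}(t)\le C$ as well. By \eqref{ward2}, Lemma \ref{quad} applies to $Q_a^{(J)}(t)$, conditionally on the minor, with
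$$\beta=C\mu/t+x_0^2\eta_a+\sum_b\ell_{ab}\widehat B_{bb}^{\,2}.$$
The inequality $|h_{ab}h_{ad}B_{bd}|>\kappa$ forces $|B_{bd}|>x_0$. The conditional probability that it holds for some $b,d$ is thus at most
$$\kappa^{-2}\sum_b\ell_{ab}\widehat B_{bb}^{\,2}+\kappa^{-4}\sum_{b\ne d}\ell_{ab}\ell_{ad}\widehat B_{bd}^{\,4}.$$
Since $\eta_a\le241/t$, we also have
$$\min\{1,\beta^7\}\le Cx_0^{14}(\eta_a+\mu^2)t^{-5}+C\sum_b\ell_{ab}\widehat B_{bb}^{\,2}.$$
Taking expectations and using \eqref{hat}, we get
\begin{equation}\label{Qtail}
\Pr\{|Q_a^{(J)}(t)|>\eps,\ \Omega^J(t)\}\le C(\eps)(\eta_a+\mu^2)\,t^{-5}\,(x_0^{14}+\Pi/x_0).
\end{equation}
Next consider $Y=\sum_dh_{ad}B_{db}$. By \eqref{ward2} and \eqref{FN} with $r=5$, $x=1/10$, the conditional probability of $|Y|>1$ is at most
$$10^4\sum_d\ell_{ad}\widehat B_{db}^{\,4}+(100\mu x_0/t)^5+I\{|B_{bb}|>x_0\}.$$
Therefore
\begin{equation}\label{Ytail}
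\Pr\{|Y|>1,\ \Omega^J(t)\}\le Ct^{-5}(x_0^5+\Pi/x_0).
\end{equation}

Now let $a$ be arbitrary, and assume that $\Omega^J(t)$ occurs. If $t\eta_a\le\alpha$ and $|Q_a^{(J)}(t)|\le\eps$, then \eqref{schur} gives
\begin{equation}\label{six}
|R_{aa}^{(J)}(t)|\le(1/3-5\alpha)^{-1}=6 .
\end{equation}
By \eqref{ward} and \eqref{six}, $|R^{(J)}_{aa}(t)|>30$ implies $tD_a<\alpha$ and $|Q_a^{(J)}(t)|>\eps$. Suppose instead that $|R^{(J)}_{ab}(t)|>30$ with $b\ne a$. If $tD_a\ge\alpha$, then $|R^{(J)}_{bb}(t)|>30$ by \eqref{ward}. If $tD_a<\alpha$, then $|R^{(J)}_{aa}(t)|>30$ or $|Y|>1$, by \eqref{minor}. Hence \eqref{Qtail} and \eqref{Ytail} give
$$\Pi\le C(\eps)(x_0^{14}+\Pi/x_0).$$
We choose $x_0=\max\{60,2C(\eps)\}$ and then $\delta$, and conclude that $\Pi\le C(\eps)$. Put $\widehat R_a(t)=|R_{aa}(t)|I\{|R_{aa}(t)|>30\}$. The bound \eqref{Qtail} at the scales $xt$, $x\ge1$, and \eqref{mono} now yield
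\begin{equation}\label{Rhat}
\E\widehat R_a(t)^2I\{\Omega(t)\}\le C(\eps)(\eta_a+\mu^2)t^{-5}\qquad\text{for all }a .
\end{equation}

\emph{Step 2: the probability of $\Omega(t)$.} Let $\Theta(t)=\mu\sum_a\eta_a|R_{aa}(t)|$ and $Z(t)=|\Lambda_1(t)|+\Theta(t)$. Then $|\vartheta(t)|\le\Theta(t)$, so $|\Lambda_\nu(t)|\le Z(t)$. We claim that
\begin{equation}\label{Z}
\Pr\{Z(t)>\alpha/2,\ \Omega(t)\}\le C\chi t^{-5}.
\end{equation}
Since $\Theta(t)\le60M\mu+\mu\sum\eta_a\widehat R_a(t)$, inequality \eqref{Rhat} and the inequalities of Chebyshev and Minkowski give
$$\Pr\{\Theta(t)>\eps,\ \Omega(t)\}\le C(\eps)(M\mu)^2t^{-5}.$$
If $tv/\tau\ge240$, then $|\Lambda_1(t)|\le2\tau/(tv)\le\alpha/4$, and \eqref{Z} follows.

Let $tv/\tau<240$. Then $t\bar\eta\le240M\mu\le\eps^2$, so at most $\eps p$ indices $j$ have $t\eta_j>\eps$. On $\Omega(t)\cap\{\Theta(t)\le\eps\}$ the first expression in \eqref{Tj} gives $|T_j(t)|\le C(1+\widehat R_j(t))$. If $t\eta_j\le\eps$ and $|Q_j(t)|\le\eps$, the second expression and \eqref{six} give $|T_j(t)|\le24\eps$. Hence on this event, by \eqref{stab},
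$$|\Lambda_1(t)|^2\le C_2\eps+\frac{C_2}p\sum_j\Big(\widehat R_j(t)+I\{t\eta_j\le\eps,\ |Q_j(t)|>\eps\}\Big),$$
where $C_2$ does not depend on $\eps$. Fix $\eps$ with $C_2\eps\le\alpha^2/32$. Markov's inequality, \eqref{Qtail} and \eqref{Rhat} prove \eqref{Z}.

We have $Z(t)\to0$ as $t\to\infty$, and $t|Z'(t)|\le Z(t)+2$ almost everywhere. Put $t_r=te^{r\alpha/6}$. If $Z(t_r)\le\alpha/2$, then $Z\le\alpha$ on $[t_{r-1},t_r]$. So if $\Omega(t)$ fails, there is a largest $r\ge1$ with $Z(t_r)>\alpha/2$, and $\Omega(t_r)$ holds for this $r$. Summing \eqref{Z} over $r$ we get
$$\Pr\{\Omega(t)^c\}\le C\chi t^{-5}.$$
Together with $\Pi\le C$ this proves the first bound in \eqref{m1}. Together with \eqref{Rhat} it gives $\Pr\{|R_{aa}(t)|>30\}\le C(\eta_a+\chi)t^{-5}$. The two moment bounds follow from \eqref{mono} by integrating the tails.
\end{proof}

\section{Bounds for $T(z)$ and $\Phi(z)$}
Let $K\ge2/c_1$ be a large absolute constant, to be fixed in Lemma \ref{near}. Assume \eqref{A} and $\bar\eta\le c_0$, where $c_0\le1/K$ is a small absolute constant. Put
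$$\mathbb G=\{z\in\mathbb D:\ Nv\min\{1,\rho\}\ge KM/2\},\qquad\gamma=M\mu/\rho .$$
On $\mathbb G$ we have $\gamma\le2/K$, and Lemma \ref{main} applies. We write $\|\cdot\|_r$ for the $L^r$ norm and $\mathbf E_j$ for the expectation over the $j$-th row. By \eqref{m1} and \eqref{ward2},
\begin{equation}\label{Q2}
\|\vartheta\|_4\le\frac{CM}{N|z|},\qquad\mathbf E_j|Q_j|^2\le\sum_k\ell_{jk}|R_{kk}^{(j)}|^2+2\mu\big(\rho+|\Lambda_2^{(j)}|\big).
\end{equation}
Also $\|\Lambda_2^{(j)}\|_4\le\|\Lambda_1\|_4+\|\vartheta\|_4+\mu\le C$.

\begin{lem}\label{far}
If $z\in\mathbb D$ and $v\ge\tau$, then $|\E\Phi'(z)|\le CM\big(\tau v^{-2}+(1+v)^{-2}\big)$.
\end{lem}
\begin{proof}
Here $|z|\ge1/2$, $1\le v/\tau\le\rho\le Cv/\tau$ and $\mu=\tau/(pv)$, so $z\in\mathbb G$. By \eqref{Q2}, $\E|Q_j|^2\le C\eta_j$ and $\|\vartheta\|_2\le C\bar\eta$. Put
\begin{equation}\label{g}
g_j=-(z/\tau+i\eta_j+m_2^{(j)})^{-1},\qquad\text{so that}\quad R_{jj}=g_j+g_jQ_jR_{jj}.
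\end{equation}
Since $|g_j|,|R_{jj}|\le\tau/v$ and $\mathbf E_jQ_j=0$, we get $|\E Q_jR_{jj}|\le C\eta_j\tau/v$. Now \eqref{T} gives $|\E T|+\E|T|^2\le C\bar\eta\tau/v$. By \eqref{stab} and the identity $w\,\E\Lambda_1=\E T-\E\Lambda_1^2$, we obtain $N|\E\Lambda_1|\le CM\tau v^{-2}$. Finally, $N\E|\vartheta|\le CM|z|^{-1}\min\{1,1/v\}$. The claim follows from \eqref{Phi}.
\end{proof}

\begin{lem}\label{near}
If $z\in\mathbb G$ and $v\le\tau$, then $\|\Lambda_1\|_2+\|\Lambda_2\|_2\le C\rho\gamma^{1/2}$ and
\begin{equation}\label{exp}
\Big|\E\Phi'+\frac{1-2s^2}w\,(s+\E\Lambda_2)'\Big|\le\frac{CM}v\big(\psi^{1/4}+\gamma^{1/3}\big).
\end{equation}
\end{lem}
\begin{proof}
Here $\rho\le C$, $|z|\le3$ and $\psi\le2$. Put
$$\mathcal E=\rho^2\gamma(\psi^{1/4}+\gamma^{1/3}),\qquad\sigma^2=\E|\Lambda_1|^2+\chi .$$
We have $\mu\le M\mu=\rho\gamma$ and, by Lemma \ref{det}, $\bar\eta/|z|=\rho\gamma\psi\le C\rho^2\gamma\psi^{1/2}$. Therefore
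\begin{equation}\label{E}
\bar\eta/|z|+\chi+(\mu\rho\bar\eta)^{1/2}+\mu^{4/3}\rho^{2/3}+\gamma\mu\rho\le C\mathcal E .
\end{equation}
Note also that $\mu+\|\vartheta\|_2+\|\Lambda_2\|_2+\|\Lambda_2^{(j)}\|_2\le C\sigma$.

\emph{Step 1: moment bounds.} We use the Burkholder--Rosenthal inequality, which in the notation of \eqref{FN} reads $\E\|\sum\xi_k\|^4\le C(\E V^2+\sum\E\|\xi_k\|^4)$, see \cite{Pin}. Applied to the sums in \eqref{dec} and \eqref{V}, it gives
$$\mathbf E_j|Q_j|^4\le C\Big(\mu^2(\im m_2^{(j)})^2+\sum_k\ell_{jk}\big(1+|R^{(j)}_{kk}|^4\big)+\sum_{k,l}\ell_{jk}\ell_{jl}|R_{kl}^{(j)}|^4\Big).$$
So $\E|Q_j|^4\le C(\eta_j+\mu^2)$. Let $Y_j=Q_j+i\eta_j+\Lambda_2^{(j)}$, so that $R_{jj}-s=sY_jR_{jj}$ by \eqref{schur}. From \eqref{Q2} and $\E|\Lambda_2^{(j)}|^3\le\|\Lambda_2^{(j)}\|_2\|\Lambda_2^{(j)}\|_4^2\le C\sigma$ we get
\begin{equation}\label{QY}
\E|Q_jY_j|^2\le C(\eta_j+\mu\sigma).
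\end{equation}
Furthermore, $|R_{jj}-s|\le30|Y_j|+2|R_{jj}|I\{|R_{jj}|>30\}$. By \eqref{Q2} and \eqref{m2},
\begin{equation}\label{Rs}
\|Q_j\|_2+\|R_{jj}-s\|_2\le C\sigma_j,\qquad\sigma_j^2:=\eta_j+\mu\rho+\sigma^2 .
\end{equation}

\emph{Step 2: the leading part of $T$.} Let $U_2=N^{-2}\sum_{k,l}R_{kl}^2$ and $T_0=U_1-2s^2U_2$. By \eqref{ward2}, $|U_\nu|\le\mu(\rho+|\Lambda_\nu|)$. By \eqref{ward} and \eqref{minor}, the $I_2\times I_2$ blocks of $\mathbf R$ and $\mathbf R^{(j)}$ differ by at most $1/v$ in trace norm. Hence $|U_2-U_2^{(j)}|\le2\mu^2$. Moreover,
$$\mathbf E_jQ_j^2=2U_2^{(j)}+\sum_k(\ell_{jk}-3N^{-2})(R_{kk}^{(j)})^2,$$
and the last sum is $O(\eta_j)$ in $L^1$.

Let $f:\mathbb C\to\mathbb C$ satisfy $|f|\le1$ and have Lipschitz constant at most $C/\rho$. Write $f_j=f(\Lambda_1^{(j)})$. By \eqref{interl} and \eqref{Rs},
$$\E|Q_jR_{jj}(f(\Lambda_1)-f_j)|\le\frac{C\mu}\rho\,\E|Q_j|\im R_{jj}\le C(\mu\sigma_j+\gamma\sigma_j^2).$$
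The same bound holds for $\E|U_2f(\Lambda_1)-U_2^{(j)}f_j|$, which is at most $C\mu^2(1+\sigma/\rho)$. Next,
$$Q_jR_{jj}=sQ_j+s^2Q_jY_j+sQ_jY_j(R_{jj}-s).$$
Since $f_j$ and $Y_j-Q_j$ do not depend on the $j$-th row, \eqref{QY} and \eqref{Rs} give
$$\big|\E(Q_jR_{jj}-2s^2U_2^{(j)})f_j\big|\le C\eta_j+C\sigma_j(\eta_j+\mu\sigma)^{1/2}.$$
We insert these bounds in \eqref{T} and average over $j$ by the Cauchy--Schwarz inequality. The result is
$$|\E(T-T_0)f(\Lambda_1)|\le C\Big(\frac{\bar\eta}{|z|}+\big(\sqrt{\mu\rho}+\sigma\big)\big(\sqrt{\bar\eta}+\sqrt{\mu\sigma}\big)+\gamma(\mu\rho+\sigma^2)\Big).$$
By Young's inequality and \eqref{E}, for every $\eps>0$,
\begin{equation}\label{test}
|\E(T-T_0)f(\Lambda_1)|\le(\eps+C\gamma)\sigma^2+C(\eps)\mathcal E .
\end{equation}

\emph{Step 3: the second moment.} Take
$$f(x)=\frac{\overline{x(x+w)}}{\rho^2+|x(x+w)|}.$$
The denominator lies between $\frac14(\rho+|x|)^2$ and $(\rho+|x|)^2$. So $f$ is admissible, and $|f(x)|\le4|x|/(\rho+|x|)$. By \eqref{stab}, $Tf(\Lambda_1)\ge c|\Lambda_1|^2$. On the other hand,
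$$\E|T_0f(\Lambda_1)|\le C\mu\,\E(|\Lambda_1|+|\vartheta|)\le\eps\sigma^2+C(\eps)\mu^2 .$$
Thus \eqref{test} gives $\sigma^2\le C(\eps+\gamma)\sigma^2+C(\eps)\mathcal E$. We fix $\eps$ small and $K$ large, and obtain $\sigma^2\le C\mathcal E\le C\rho^2\gamma$. This proves the first claim. Now \eqref{test} with $f=1$ gives
\begin{equation}\label{mean}
w\,\E\Lambda_1=\E T-\E\Lambda_1^2=\E T_0+O(\mathcal E).
\end{equation}

\emph{Step 4: $T_0$ as a derivative.} Differentiation of $\mathbf R$ gives $m_2'=N(U_1+U_2)$. The identity \eqref{trace} holds for arbitrary $z_a$ in the upper half-plane. Differentiating it with respect to a common shift of all $z_k$, $k\in I_2$, and using \eqref{ward2}, we find
$$N|z|\,|U_1-U_2|\le|m_2|+\mu\sum_a\eta_a|R_{aa}| .$$
By \eqref{m1} the right side has expectation at most $C/\tau$. So $\E|U_1-U_2|\le C/(p|z|)\le C\mathcal E$. Likewise $|\hat s'-s'|/N\le2/(p|z|)$. Consequently
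$$\E T_0=\frac{1-2s^2}{2N}\,(s+\E\Lambda_2)'+O(\mathcal E).$$
Combine this with \eqref{mean}, \eqref{Phi} and $\E|\vartheta|\le C\mathcal E/\rho$. Since $N\mathcal E/\rho=Mv^{-1}(\psi^{1/4}+\gamma^{1/3})$, we arrive at \eqref{exp}.
\end{proof}

\begin{lem}\label{integ}
Let $u_*=\max\{1-\tau,K_1M/N\}$, where $K_1$ is a large absolute constant. For every $u\in[u_*,1+\tau]$ there is $z_0=u+iv_0\in\mathbb G$ such that
$$v_0\le\tau,\qquad Nv_0\min\{1,\rho(z_0)\}=KM,\qquad|\E\im\Phi(z_0)|\le CM .$$
If $u=1+\tau$, then also $|\E\re\Phi(z_0)-\frac12\log\rho(z_0)|\le CM$.
\end{lem}
\begin{proof}
On the segment $[iu,u+iu]\subset\mathbb D$ we have $\psi\ge1/2$, hence $\rho\ge c$. So $Nv\min\{1,\rho\}\ge KM$ on this segment if $K_1$ is large. We take $c_0\le1/K_1$, which makes $u_*\le1$. The inequality $Nv\min\{1,\rho\}\ge KM$ also holds at $u+i\tau$. By continuity, equality holds at some $z_0=u+iv_0$ with $v_0\le\min\{u,\tau\}$.

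By \eqref{rho}, $|z|\rho$ increases with $v$. For $v_0\le v\le u$ we thus have $\rho(u+iv)\ge\rho(z_0)/2$, so $u+iv\in\mathbb G$ and $\gamma\le v_0/v$.

Consider the path from $z_0$ up to $u+iu$ and then left to $iu$. Let $\mathcal C$ be its initial part, on which $v\le\tau$. By Lemma \ref{far}, the integral of $|\E\Phi'|$ over the remaining part is at most $CM$. On the vertical part of $\mathcal C$ we have $\psi\le v/(\tau u)$ and $v\le\min\{u,\tau\}\le2\tau u$. Therefore
$$\int_{\mathcal C}(\psi^{1/4}+\gamma^{1/3})\frac{|dz|}v\le C .$$
The functions $s$ and $w$ map the upper half-plane into itself, so $|s'|\le1/v$ and $|w'|\le\rho/v$ by the Schwarz--Pick lemma. Integration by parts and Lemma \ref{near} give
$$\Big|\int_{\mathcal C}\frac{1-2s^2}w\,\E\Lambda_2'\,dz\Big|\le C\sup_{\mathcal C}\gamma^{1/2}+C\int_{\mathcal C}\gamma^{1/2}\frac{|dz|}v\le C .$$
Finally, $-(1-2s^2)s'/w=\Psi'$ with $\Psi=s^2+\frac12\log(1-s^2)$. By \eqref{exp}, the increment of $\E\Phi-\Psi$ along $\mathcal C$ is $O(M)$. Since $|\im\Psi|\le C$ and $\im\Phi(iu)=0$, the bound for $\E\im\Phi(z_0)$ follows.

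If $u=1+\tau$, then $\mathcal C$ ends at $z_1=u+i\tau$. Integrating the bound of Lemma \ref{far} from $z_1$ to $u+i\infty$ we get $|\E\Phi(z_1)|\le CM$. On $\mathcal C$ we have $|1-s^2|=|s|\rho$ and $c\le|s|\le1$, while $1\le\rho(z_1)\le C$. This proves the last claim.
\end{proof}

We shall use the rank inequality \cite[Theorem A.44]{BS}: a perturbation of $\mathbf X$ of rank $r$ changes $F_p$ by at most $r/p$ in the uniform norm.

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $L_p$ is smaller than any given absolute constant. By \eqref{jensen}, we then have $N\ge p\ge4/\delta^2$. Replace the rows with $\ell_j>A$ by rows of independent Rademacher variables. There are at most $pL_p$ such rows. Afterwards $\ell_j\le A$ for all $j$, and $\sum_j\ell_j$ is at most $Ap$ times the original $L_p$. Next apply Lemma \ref{trunc} independently to all entries. By the rank inequality the two operations change $\E F_p$ by at most $CL_p$.

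The new matrix satisfies \eqref{A}; for the columns note that $\eta_k\le\delta^2p/N\le1$. Moreover, $\bar\eta\le33AL_p\le c_0$. It remains to show that $\Delta_p\le CM/p$ for this matrix.

For $u\in[u_*,1+\tau]$ take expectations in Lemma \ref{smooth} at the point $z_0$ of Lemma \ref{integ}. Lemmas \ref{main} and \ref{near} and the bound $\rho(z_0)\le C$ give
$$p\,|\E F_p(u^2)-F_y(u^2)|\le CM+CNv_0\rho(z_0)\le CM .$$
The density of $\widetilde F_y$ is at most $1/(\pi\tau)$, because $|s|\le1$. Hence $F_y(u_*^2)\le CM/p$. As $F_y((1+\tau)^2)=1$, monotonicity extends the bound to the whole line.
\end{proof}

\section{Lower bounds for $\Delta_p$}
In this section only \eqref{cond} is assumed.

\begin{lem}\label{heavy}
There is an absolute constant $A\ge1$ such that $J=\{j:\ell_j>A\}$ satisfies $|J|\le16p\Delta_p$. If $p\Delta_p<1/8$, then $J$ is empty.
\end{lem}
\begin{proof}
The diagonal entries of $\mathbf V=(\mathbf W-\mathbf I)/\tau$ are $V_{jj}=\sum_k(h_{jk}^2-1/N)$. Suppose that $\Pr\{|V_{jj}|>6\}<1/4$. Then $|\E e^{itV_{jj}}-1|\le3/4$ for $0\le t\le1/24$, so the continuous logarithm of $\E e^{itV_{jj}}$ is at most $\log4$ in modulus. Since $|\E e^{ith_{jk}^2}-1|\le t/N$, this logarithm equals
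$$\sum_k\E\big(e^{ith_{jk}^2}-1-ith_{jk}^2\big)+O(1/p).$$
For $x\ge0$ we have $(1-\cos x)+(x-\sin x)\ge c\varphi(x)$. Taking $t=1/24$ we conclude that $\ell_j\le A$ for an absolute constant $A\ge1$. Thus $\Pr\{|V_{jj}|>6\}\ge1/4$ for $j\in J$.

Let $J\ne\emptyset$. The off-diagonal part of the $J\times J$ block of $\mathbf V$ has expected squared Hilbert--Schmidt norm $|J|(|J|-1)/p\le|J|-1$. By the Hoffman--Wielandt inequality, this block has on average at least $|J|/4-(|J|-1)/9$ eigenvalues outside $[-3,3]$. By interlacing the same is true for $\mathbf V$. The corresponding eigenvalues of $\mathbf W$ lie outside the support of $F_y$. Hence
$$2p\Delta_p\ge\frac{|J|}4-\frac{|J|-1}9\ge\max\Big\{\frac14,\frac{|J|}8\Big\},$$
which proves both claims.
\end{proof}

\begin{lem}\label{conv}
For all $1\le p\le n$ we have $L_p\le C(\Delta_p+1/p)$.
\end{lem}
\begin{proof}
Replacing the rows in $J$ by Rademacher rows changes each of $L_p$ and $\Delta_p$ by at most $|J|/p\le16\Delta_p$. So we may assume $\ell_j\le A$ for all $j$.

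We use Section 2 with all $\eta_a=0$, at the point $z$ with $z^2=1-y+i\tau V$. Here $V\ge2$ is a large constant, and the constants $C$ below do not depend on it. We have $1/2\le|z|^2\le2V$, $\omega=iV/z$ and $\tau/v=2u/V\le2|z|/V$. In particular, $\mu\le C/p$.

Integration by parts in $\E\Lambda_1=\tau z\int(x-z^2)^{-1}d(\E F_p-F_y)$ gives $|\E\Lambda_1|\le C\Delta_p$. By \eqref{interl} and the Efron--Stein inequality, $\operatorname{Var}\Lambda_1\le Cp\mu^2\le C/p$. Since $T=w\Lambda_1+\Lambda_1^2$ and $|U_1|\le C/p$, formula \eqref{T} yields
\begin{equation}\label{up}
\Big|\frac1p\sum_j\E Q_jR_{jj}\Big|\le C(V)(\Delta_p+1/p).
\end{equation}

We now bound the left side from below. Fix $j$, and let $g_j$ be as in \eqref{g}. Then $-1/g_j=\omega+m_1+m_2^{(j)}-m_2$, so $g_j=izV^{-1}(1+O(1/V))$. Put $c_k=Vg_jR^{(j)}_{kk}$. We have $1+zR_{kk}^{(j)}=\sum_{a\in I_1}h_{ka}R^{(j)}_{ak}$. By \eqref{ward} and the Cauchy--Schwarz inequality, the second moment of this sum is at most $\tau^2/v^2\le8/V$. Hence
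\begin{equation}\label{ck}
\E|c_k+i|^2\le C/V .
\end{equation}
Number the columns by $1,\dots,n$ for the rest of this proof, and put
$$x_k=\frac{h_{jk}^2-1/N}V,\qquad f_k=\Big(1-\sum_{l\le k}c_lx_l\Big)^{-1},\qquad Y=g_j\sum_{k\ne l}h_{jk}h_{jl}R_{kl}^{(j)},\qquad f=\frac{R_{jj}}{g_j}.$$
Then $f_0=1$, $1/f=1/f_n-Y$ and $Q_jR_{jj}=f-1$. The number $-1/(g_jf_k)$ is $z/\tau$ plus a non-negative combination of the $R_{ll}^{(j)}$. So $|g_jf_k|\le\tau/v$, and $|f_k|,|f|\le3$ for large $V$.

Split each $h_{jl}^2$ at the level $1$ and center both parts. Their contributions to $\sum_{l\le k}c_lx_l$ have second moment $O(\ell_j/V^2)$ and first absolute moment $O(\ell_j/V)$, respectively. Consequently
\begin{equation}\label{fk}
\E|f_k-1|^2\le C\ell_j/V\le C/V .
\end{equation}
Next, $\E Y=0$, and $\E|Y|^2\le2\mu\,\E|g_j|^2\im m_2^{(j)}\le C/p$ because $\im m_2^{(j)}\le1/|g_j|$. From $f-f_n=ff_nY$, \eqref{fk} and \eqref{jensen} we get
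\begin{equation}\label{off}
|\E(f-f_n)|=|\E(ff_n-1)Y|\le C(\ell_j/p)^{1/2}.
\end{equation}

We have $f_k-f_{k-1}=f_{k-1}c_kx_kf_k$, and $x_k$ is centered and independent of $(f_{k-1},c_k)$. Therefore
$$\E(f_n-1)=\sum_k\E t_k,\qquad t_k:=(f_{k-1}c_kx_k)^2f_k .$$
Since $|f_{k-1}c_kx_kf_k|\le6$, we have $|t_k|\le C(1+|c_k|^2)\varphi(x_k)$. The event $|f_{k-1}-1|+|c_k+i|\le V^{-1/4}$ is independent of $x_k$. On it,
$$t_k=-\frac{x_k^2}{1+ix_k}\big(1+O(V^{-1/4})\big).$$
By \eqref{ck} and \eqref{fk}, the integral of $1+|c_k|^2$ over its complement is $O(V^{-1/2})$. For $x\ge-1/2$,
$$(\im-\re)\Big(-\frac{x^2}{1+ix}\Big)=\frac{x^2(1+x)}{1+x^2}\ge\frac{\varphi(x)}4 .$$
Hence, for a sufficiently large absolute $V$,
$$(\im-\re)\,\E t_k\ge\frac18\E\varphi(x_k)\ge\frac1{8V^2}\Big(\frac{\ell_{jk}}4-\frac1{N^2}\Big).$$
In the last step we used $\varphi(x+x')\le4\varphi(x)+4\varphi(x')$. We fix such a $V$. Summing over $k$ and using \eqref{off}, we obtain $(\im-\re)\,\E Q_jR_{jj}\ge c\ell_j-C/p$. Together with \eqref{up} this proves the lemma.
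\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{conv} it is enough to prove $p\Delta_p\ge1/8$. Suppose that $p\Delta_p<1/8$ and that $p$ is large. Lemmas \ref{heavy} and \ref{conv} show that $\ell_j\le A$ for all $j$ and $\sum_j\ell_j\le C$. Let $\mathbf H'$ be obtained from $\mathbf H$ by Lemma \ref{trunc}. It satisfies \eqref{A} with $1\le M\le C$. Let $\eta_a$, $\mathbf R$ and $\Phi$ refer to $\mathbf H'$, and take $z_0$ from Lemma \ref{integ} with $u=1+\tau$. By \eqref{rho}, $\rho(z_0)^2$ is comparable to $v_0/\tau$. Hence $v_0/\tau\le Cp^{-2/3}$ and
\begin{equation}\label{l1}
\E\re\Phi(z_0)\le-\tfrac14\log(\tau/v_0)+C .
\end{equation}

Let $\Phi_0$ be the function $\Phi$ built from the original $\mathbf H$ with all $\eta_a=0$. Then
$$\re\Phi_0(z_0)=p\int\log|x-z_0^2|\,d(F_p-F_y)(x).$$
Let $x^*$ be the point of the support of $F_y$ nearest to $x$. Since $\re z_0^2$ belongs to this support, $\log|x-z_0^2|\ge\log|x^*-z_0^2|$, with equality on the support. The function on the right has total variation at most $\log(\tau/v_0)+C$. Thus
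\begin{equation}\label{l2}
\E\re\Phi_0(z_0)\ge-\tfrac18\log(\tau/v_0)-C .
\end{equation}
We shall show that $\E\re(\Phi_0-\Phi)(z_0)\le C$. For large $p$ this contradicts \eqref{l1} and \eqref{l2}.

Put $\mathbf P=\mathbf H-\mathbf H'+i\diag(\eta_a)$. Then
$$\re(\Phi_0-\Phi)=\log|\det(\mathbf I+\mathbf{RP})|=\log|\det(\mathbf I+\mathbf B)|,$$
where $\mathbf B$ is indexed by pairs and $B_{(a,b),(a',b')}=P_{ab}^{1/2}R_{ba'}P_{a'b'}^{1/2}$. The inequality $\log|\det(\mathbf I+\mathbf B)|\le\re\Tr\mathbf B+\frac12\Tr\mathbf B^*\mathbf B$ gives
\begin{equation}\label{l3}
\re(\Phi_0-\Phi)\le\sum_{a,b}|P_{ab}||R_{ba}|+\frac12\sum_{a,b,a',b'}|P_{ab}||P_{a'b'}||R_{ba'}|^2 .
\end{equation}
Fix $a,b,a',b'$. Let $R^\sharp$ be the supremum of $|R_{ba'}|$ when those of the entries $h'_{ab}=h'_{ba}$ and $h'_{a'b'}=h'_{b'a'}$ that lie in the off-diagonal blocks vary over $[-\delta,\delta]$. Then $R^\sharp$ is independent of $(P_{ab},P_{a'b'})$.

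Suppose that all entries of $\mathbf R(t)$ with indices in $\{a,b,a',b'\}$ are at most $30$ in modulus. This block has norm at most $120$, and the variation of $\mathbf H'$ has norm at most $4\delta\le1/240$. By the resolvent identity the varied block has norm at most $240$. So $R^\sharp\le240t$ by \eqref{mono}. Now \eqref{m1} gives $\Pr\{R^\sharp>240t\}\le Ct^{-5}$, whence $\E(R^\sharp)^2\le C$.

The expectation of \eqref{l3} is therefore at most $C\,\E(\Sigma+\Sigma^2)$, where $\Sigma=\sum_{a,b}|P_{ab}|$. By Lemma \ref{trunc}, independence and $\sum_j\ell_j\le C$, this is bounded by an absolute constant.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{mom} and \ref{sparse}]
For $2\le r\le4$ we have $\varphi(h^2)\le|h|^r$, so $L_p\le nM_rN^{-r/2}$. For entries with one fixed law, $pL_p=\min\{p,\E\min\{X_{11}^4,NX_{11}^2\}\}$, which tends to $\E X_{11}^4\in[1,\infty]$. The variables $\eps_{jk}X_{jk}/\sqrt q$ satisfy \eqref{cond} and have fourth moments at most $M_4/q$. For them \eqref{jensen} gives
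$$\ell_j\ge\frac{nq}2\,\varphi\Big(\frac1{Nq}\Big)\ge\frac12\min\Big\{1,\frac1{pq}\Big\}.$$
It remains to apply Theorems \ref{upper} and \ref{lower}.
\end{proof}

\end{document}
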